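\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}
\title[Cohomology of monopole walls of rank two]{Cohomology rings, perverse filtrations, and Betti numbers for monopole walls of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology ring of the moduli space of doubly periodic monopoles of rank two, in its spectral description, for all charges, any number of Dirac singularities, and generic boundary data. These spaces are the completed phase spaces of the cluster integrable systems whose Newton polygon has width two, such as the periodic relativistic Toda chain. We obtain a closed formula for all Betti numbers, refined by the weight and perverse filtrations. The formula is symmetric in the two filtrations, and it exhibits odd cohomology which the $E$-polynomial does not detect.
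\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties and stacks are complex, and cohomology has coefficients in $\BC$.

\subsection{Moduli of monopole walls}\label{sec0.1}

A monopole wall is a solution of the Bogomolny equation on $T^2\times\mathbb{R}$, possibly with Dirac singularities. Cherkis--Ward \cite{CW} described such a solution by a spectral curve in $(\BC^*)^2$ and a sheaf of rank one on it. The charges determine the Newton polygon of the curve, the boundary conditions fix the coefficients on the boundary of the polygon, and the moduli space has real dimension $4g$, where $g$ is the number of interior lattice points. A Kobayashi--Hitchin correspondence for these monopoles was proved by Mochizuki \cite{Mo}. The same families of Jacobians underlie the cluster integrable systems of Goncharov--Kenyon \cite{GK} and Fock--Marshakov \cite{FM}.

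The moduli spaces with $g=1$ were classified in \cite{Ch}, and the asymptotic metric has been studied in higher dimension \cite{HKM,CC}. As far as we know, the Betti numbers have not been determined when $g\geq 2$. For Higgs bundles of rank two, the Betti numbers and the cohomology ring were found by Hitchin \cite{Hi} and Hausel--Thaddeus \cite{HT} using the action which scales the Higgs field. For monopole walls the boundary conditions destroy this action, and the cohomology is not pure. We solve the problem for monopole walls of rank two.

We take the space of spectral data as the definition of the moduli space, so no gauge theory is needed below. Fix $g\geq 1$ and set $L=\CO_{\BP^1}(g+1)$. Let $Q\in H^0(L^2)$ be a nonzero section whose zeros in $\BC^*$ are simple. They form a set $A$ of cardinality $N$, which records the Dirac singularities. Put
\[
I:=A\cup\{0,\infty\},\qquad m_i:=\mathrm{ord}_i\,Q\quad (i\in I),
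\]
so that $N+m_0+m_\infty=2g+2$. We call $0$ and $\infty$ the \emph{ends}. For each end $e$ fix $c_e\in L|_e$, and let
\[
B:=\{P\in H^0(L): P(0)=c_0,\ P(\infty)=c_\infty\}\simeq\BA^g .
\]
A point $P\in B$ defines a curve of arithmetic genus $g$ in the total space of $L$,
\[
C_P:\quad y^2-Py+Q=0.
\]
We make two assumptions.
\begin{enumerate}
\item[(a)] Each end $e$ is either \emph{split}, meaning $c_e^2\neq 4Q(e)$, or \emph{ramified}, meaning $c_e=0$ and $m_e=1$.
\item[(b)] Every curve $C_P$ with $P\in B$ is integral.
\end{enumerate}
Let $\rho\in\{0,1,2\}$ be the number of ramified ends. Condition (b) is automatic when $\rho>0$. When $\rho=0$ it holds for general $(c_0,c_\infty)$, since the factorizations of $Q$ into two sections of $L$ form finitely many one-parameter families. Every family $a(x)y^2+b(x)y+c(x)=0$ with a Newton polygon of width two and generic boundary coefficients takes this form, once $y$ is rescaled by $a(x)$ and a power of $x$.

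The moduli space $M$ parameterizes the pairs $(E,\phi)$, where $E$ is a bundle of rank $2$ and degree $-1$ on $\BP^1$ and
\[
\phi:E\to E\otimes L,\qquad \det\phi=Q,\qquad \mathrm{tr}\,\phi\in B.
\]
By the spectral correspondence \cite{BNR}, the trace
\[
h:M\to B
\]
is the relative compactified Jacobian of the curves $C_P$. The variety $M$ is nonsingular of dimension $2g$.

\subsection{The cohomology ring and Betti numbers}

Consider the ring and the Koszul complex
\begin{gather*}
R:=\BC[z_i: i\in I]/(z_i^2-z_j^2),\qquad
K:=R\otimes\textstyle\bigwedge[\epsilon,\ \epsilon_e: e \text{ a ramified end}],\\
d\epsilon=\ell:=\sum_{i\in I}m_iz_i,\qquad d\epsilon_e=z_e.
\end{gather*}
The $z_i$ have degree $2$, and $\epsilon,\epsilon_e$ have degree $1$. We adjoin two more variables $\theta,\sigma$ of degree $2$.

\begin{thm}[Cohomology ring]\label{thm0.1}
There is an isomorphism of graded rings
\[
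H^*(M)\simeq H^*(K)[\theta,\sigma]\big/(\text{all elements of degree}>2g).
\]
The mixed Hodge structure is of Hodge--Tate type. Its Hodge types are obtained by assigning $(1,1)$ to $z_i,\epsilon,\epsilon_e,\theta$, and $(2,2)$ to $\sigma$.
\end{thm}

The classes $z_i$ and $\theta$ are first Chern classes built from the universal bundle, and $\sigma$ is induced by the form $d\log x\wedge d\log y$. To make the theorem numerical, define $\mathsf{o}(t)=\sum_j o_jt^j$ by
\[
\mathsf{o}(t):=
\begin{cases}
\displaystyle\frac{1}{1-t}\sum_{0\leq 2s\leq N-|m_0-m_\infty|}\left(\binom{N}{s}-\binom{N}{s-1}\right)t^{N-s+2}, & \rho=0,\\[5mm]
\displaystyle\sum_{j\geq 0}\max\left\{0,\ \binom{N+1}{j-1}-\binom{N+1}{j}\right\}t^j, & \rho=1,\\[5mm]
t^2(1-t)(1+t)^N, & \rho=2,
\end{cases}
\]
and define $\mathsf{e}(t)=\sum_j e_jt^j$ by
\begin{equation}\label{eo}
\mathsf{e}(t):=\mathsf{o}(t)+(1+t)^{N+1}(1-t)^\rho .
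\end{equation}

\begin{thm}[Betti numbers]\label{thm0.2}
For $0\leq j\leq g$, the Betti numbers $b_{2j}(M)$ and $b_{2j-1}(M)$ are the coefficients of $t^j$ in
\[
\frac{\mathsf{e}(t)}{(1-t)^2}\qquad\text{and}\qquad\frac{\mathsf{o}(t)}{(1-t)^2}
\]
respectively. All other Betti numbers vanish.
\end{thm}

\subsection{The perverse filtration}

The morphism $h$ defines the perverse filtration
\[
P_0H^*(M)\subset P_1H^*(M)\subset\cdots\subset P_{2g}H^*(M)=H^*(M).
\]
We compute it jointly with the weight filtration $W$.

\begin{thm}[Refined Betti numbers]\label{thm0.3}
We have
\begin{multline*}
\sum_{i,w,k}\dim \Gr^P_i\Gr^W_{2w}H^k(M)\;p^iq^wt^k\\
=\sum_{\substack{j,a,b\geq 0\\ j+a+b\leq g}}(e_j+o_jt^{-1})\,(pqt^2)^j\,(p^2qt^2)^a\,(pq^2t^2)^b .
\end{multline*}
On the even cohomology, $P_i$ is spanned by the monomials $z_{i_1}\cdots z_{i_j}\theta^a\sigma^b$ with $j+2a+b\leq i$.
\end{thm}

The right-hand side is symmetric in $p$ and $q$. Thus
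\[
\dim\Gr^P_iH^k(M)=\dim\Gr^W_{2i}H^k(M)=\dim\Gr_F^iH^k(M).
\]
For Lagrangian fibrations of compact hyperk\"ahler manifolds, the equality of perverse and Hodge numbers is due to Shen--Yin \cite{SY}; see also \cite{Sch}. In contrast with the $P=W$ identity \cite{dCHM}, the two filtrations here come from the same algebraic structure. Theorem \ref{thm0.1} also shows that $\sigma$ satisfies the curious hard Lefschetz property, which is known for many character varieties and cluster varieties \cite{HRV,Me,LS}.

\subsubsection{The relativistic Toda chain}

Take $N=\rho=0$. We obtain the curves $y^2-P(x)y+x^{m_0}=0$ of the periodic relativistic Toda chain with $g+1$ particles, at Chern--Simons level $|m_0-m_\infty|/2$; see \cite{BGM}. When $m_0$ is even, these are also the spectral curves of the smooth $SU(2)$ monopole walls of charges $(m_0/2,m_\infty/2)$.

\begin{cor}\label{cor0.4}
Assume $N=\rho=0$. In degrees at most $2g$ we have the following, where $\deg z=2$ and $\deg\psi=3$.
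\begin{enumerate}
\item[(i)] If $m_0\neq m_\infty$, then $H^*(M)$ agrees with $\BC[z,\theta,\sigma]/(z^2)$. Hence $b_{2j}=2j+1$ and $b_{2j-1}=0$.
\item[(ii)] If $m_0=m_\infty$, then $H^*(M)$ agrees with $\BC[z,\theta,\sigma]\otimes\bigwedge[\psi]$. Hence $b_{2j}=\binom{j+2}{2}$ and $b_{2j-1}=\binom{j}{2}$.
\end{enumerate}
\end{cor}

The two cases have the same $E$-polynomial, but their Betti numbers differ as soon as $g\geq 2$.

\subsection{Method}

We cut $M$ into pieces of relative Hilbert schemes of points on the spectral curves. Forgetting the curve makes each piece an affine bundle over a space of rational functions. We then compare this stratification with the Atiyah--Bott stratification \cite{AB} of a stack of parabolic bundles. Such comparisons go back to Segal \cite{Se} and usually give only a stable range. Here the image of each stratum in cohomology is described by a truncation by weights. Since that truncation is an exact functor, we obtain all degrees.

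Forgetting the curve in a relative Hilbert scheme is the device used by Kool--Shende--Thomas \cite{KST}. For Theorem \ref{thm0.3} we combine it with the Macdonald formula of \cite{MY,MiS}, as Pi--Shen--Si--Zhang \cite{PSSZ} did to compute stable perverse numbers for del Pezzo surfaces.

\section{Spectral curves and relative Hilbert schemes}

\subsection{Boundary sections}\label{sec1.1}

Let $\CC\to B$ be the universal curve and $\pi:\CC\to\BP^1$ the projection. At each $i\in I$ the discriminant $P^2-4Q$ vanishes to order at most one, so every $C_P$ is nonsingular over $I$. We have
\[
\pi^*(i)=p_i+p_i'
\]
for two sections $p_i,p_i'$ of $\CC\to B$. When $m_i>0$ we label them so that $y=0$ on $p_i$ and $y=P(i)$ on $p_i'$; otherwise we label them arbitrarily. They are disjoint over a split end and equal over a ramified end. We trivialize $L$ over $\BC\subset\BP^1$ and view $x,y$ as rational functions on $\CC$. Then
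\begin{equation}\label{div}
\mathrm{div}(x)=p_0+p_0'-p_\infty-p_\infty',\qquad
\mathrm{div}(y)=\sum_{i\in I}m_ip_i-(g+1)(p_\infty+p_\infty').
\end{equation}

A point of $M$ is a torsion-free sheaf $F$ of rank one on some $C_P$ with $\chi(F)=1$, and $E=\pi_*F$. The morphism $h$ is projective with integral fibers of dimension $g$, and there is a universal sheaf \cite{AIK,AK}. We will use repeatedly that line bundles on $B$ are trivial, and that invertible functions on $B$ and on $M$ are constant.

\begin{lem}\label{smooth}
The variety $M$ and the relative Hilbert schemes $\CC^{[n]}$ are nonsingular.
\end{lem}

\begin{proof}
By \cite[Section B]{FGS}, $M$ is nonsingular along $h^{-1}(P)$ if differentiating the equation of the curve gives a surjection $T_PB\to\CO_{C_P}/\mathfrak{c}$, where $\mathfrak{c}$ is the conductor. A singular point lies over some $b\in\BC^*\setminus A$, and $y$ is invertible there. It contributes $\BC[x]/(x-b)^{\delta_b}$ to $\CO_{C_P}/\mathfrak{c}$, where $\delta_b$ is its $\delta$-invariant. Since $C_P$ is integral, $\sum\delta_b\leq g$. The map in question is $\dot P\mapsto -y\dot P$, with $\dot P$ in the span of $x,\dots,x^g$. It is surjective by interpolation.

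For $n\geq 2g-1$, the scheme $\CC^{[n]}$ is a projective bundle over $M$. Nonsingularity for smaller $n$ follows from \cite[Proposition 14]{Sh}.
\end{proof}

\subsection{The evaluation map}\label{sec1.2}

Let $U_n\subset\CC^{[n]}$ be the open set of subschemes $Z$ which $\pi$ embeds in $\BP^1$. Such a subscheme is the graph of a section of $L$ over a divisor, so
\begin{equation}\label{Un}
U_n=\left\{(P,D,w):\
\begin{aligned}
&P\in B,\quad D\in\Sym^n\BP^1,\\
&w\in H^0(L|_D),\quad w(P-w)=Q|_D
\end{aligned}\right\}.
\end{equation}

\begin{defn}
A \emph{type} $\mu$ consists of an integer $\mu(p_i)\in\{0,1\}$ for each $i\in I$ which is not a split end, and of two integers $\mu(p_e),\mu(p_e')\geq 0$, at most one of them nonzero, for each split end $e$. We write $|\mu|$ for the sum of these integers.

A subscheme $Z\in U_n$ has type $\mu$ if its multiplicities over each split end are $\mu(p_e)$ and $\mu(p_e')$, and if for the other $i\in I$ it meets $p_i$ exactly when $\mu(p_i)=1$. This defines a locally closed subvariety $U_{n,\mu}\subset U_n$.
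\end{defn}

To a type we attach
\[
S:=\{a\in A:\mu(p_a)=1\},\qquad \gamma:=\prod_{a\in S}(x-a),\qquad f:=y/\gamma .
\]
We also set
\[
Z_r:=\{(u,v):\ u\in\BC[x]\text{ monic of degree }r,\ u(0)\neq 0,\ v\in(\BC[x]/u)^\times\}.
\]
This is a nonempty open subset of $\BA^{2r}$.

\begin{prop}\label{eval}
Let $n\leq g$ and $r=n-|\mu|$. If $r<0$, then $U_{n,\mu}$ is empty. Otherwise there is a morphism
\[
\mathrm{ev}:U_{n,\mu}\to Z_r
\]
which is an affine bundle of rank $g-r$. If $\mathrm{ev}(Z)=(u,v)$, then the cycle of $Z$ is $\sum\mu(p)p+Z^\circ$ for a subscheme $Z^\circ\simeq\mathrm{Spec}\,\BC[x]/u$ of $Z$. The subscheme $Z^\circ$ avoids the divisors of $x$ and $f$, and $f|_{Z^\circ}=v$.
\end{prop}

\begin{proof}
Over a split end, $Z$ is determined by $P$ and $\mu$, and it imposes no condition on $P$. The same holds over a ramified end $e$. Indeed, if $e\in D$ then $w(e)=P(e)=0$, so the equation in \eqref{Un} and $m_e=1$ force $e$ to have multiplicity one in $D$.

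Over $\BC^*$, write the monic equation of $D$ as $\gamma u$. Then $\deg u=r$. Since $w$ vanishes on $S$, we have $w=\gamma v$ for a unique $v\in\BC[x]/u$, and the equation in \eqref{Un} becomes
\begin{equation}\label{cong}
v(P-\gamma v)\equiv Q/\gamma \pmod u .
\end{equation}
Let $b$ be a root of $u$. If $b\notin A\setminus S$, then $v(b)\neq 0$ by \eqref{cong}. If $b\in A\setminus S$, then $v(b)\neq 0$ by the definition of $S$. Thus $(u,v)\in Z_r$.

Conversely, a pair $(u,v)\in Z_r$ and a solution $P\in B$ of \eqref{cong} give a point of $U_{n,\mu}$. As $v$ is invertible, \eqref{cong} prescribes the class of $P$ modulo $u$. The affine linear map $B\to\BC[x]/u$ is surjective, because $r\leq g$ and $u(0)\neq 0$. This gives the affine bundle.

Let $Z^\circ$ be the part of $Z$ over $\{u=0\}$. Away from $S$ we have $f=w/\gamma=v$ on $Z^\circ$. At a point of $Z^\circ$ over $S$, the function $P-y$ is invertible by \eqref{cong}. So $f=(Q/\gamma)/(P-y)$ is invertible there and again restricts to $v$.
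\end{proof}

\subsection{Cohomology of $Z_r$}

Let $T=(\BC^*)^2$. Sending $(u,v)$ to the cycle of the graph of $v$ defines a map $Z_r\to\Sym^rT$. Let $\xi,\eta,\sigma_r$ be the pullbacks to $Z_r$ of the classes
\[
\sum_j d\log x_j,\qquad \sum_j d\log y_j,\qquad \sum_j d\log x_j\wedge d\log y_j .
\]
Thus $\xi=d\log\Nm(x)$ and $\eta=d\log\Nm(v)$, where $\Nm$ is the norm of the algebra $\BC[x]/u$.

\begin{lem}\label{Zr}
The monomials $\xi^a\eta^b\sigma_r^c$ with $a,b\in\{0,1\}$ and $a+b+c\leq r$ form a basis of $H^*(Z_r)$.
\end{lem}

\begin{proof}
The space $H^*(\Sym^rT)$ is the graded symmetric power $\Sym^rH^*(T)$. A monomial as above is a nonzero multiple of the symmetrized tensor with $a+b+c$ nontrivial factors, plus tensors with fewer nontrivial factors. So these monomials form a basis of $H^*(\Sym^rT)$.

It remains to show that $Z_r\to\Sym^rT$ induces an isomorphism on cohomology. We compare the direct images on $\Sym^r\BC^*$. A basis of its topology consists of products of symmetric powers of disjoint discs, and over such an open set both spaces are products. We may therefore work over $\Sym^r\Delta$ for a single disc $\Delta$ and $r\geq 1$.

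The cohomology of $\Sym^r(\Delta\times\BC^*)$ has basis $1,\eta$. Rescaling $x$ about the center of $\Delta$ shows that the part of $Z_r$ over $\Sym^r\Delta$ is homotopy equivalent to the space of all based rational functions $v/u$ of degree $r$. By \cite{CCMM} that space has the homology of the braid group on $2r$ strands, which is rationally the homology of a circle \cite{Ar}. Finally $\eta\neq 0$, since $\Nm(v)$ is homogeneous of degree $r$ in $v$.
\end{proof}

\subsection{A stratification of $M$}\label{sec1.4}

For $k\geq 0$ let $M_k\subset M$ be the reduced locus where $E\simeq\CO(k)\oplus\CO(-k-1)$. Denote by $E_1\simeq\CO(k)$ the maximal line subbundle. We recall Mumford's description of $M_k$ \cite{Mu}.

The component $E_1\to(E/E_1)\otimes L$ of $\phi$ is a section $\delta$ of $\CO(g-2k)$. It is nonzero because $C_P$ is integral. In a splitting of $E$ we have
\[
\phi=\begin{pmatrix}P-w & \bigl(w(P-w)-Q\bigr)/\delta\\ \delta & w\end{pmatrix},\qquad w\in H^0(L).
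\]
The automorphisms of $E$ rescale $\delta$ and add arbitrary multiples of $\delta$ to $w$. Since $H^0(L)$ surjects onto $H^0(L|_D)$ for $D=\mathrm{div}(\delta)$, we get an isomorphism $M_k\simeq U_{g-2k}$. If $F$ corresponds to $Z$, then
\begin{equation}\label{coker}
\mathrm{coker}(\pi^*E_1\to F)\simeq\CO_Z,
\end{equation}
because the direct image of this cokernel is $(E/E_1)|_D$, with $y$ acting by $w$.

For a pair $\alpha=(k,\mu)$ we set
\[
M_\alpha:=U_{g-2k,\mu}\subset M,\qquad c(\alpha):=2k+|\mu|,\qquad r:=g-c(\alpha).
\]
By Proposition \ref{eval}, $M_\alpha$ is empty if $c(\alpha)>g$. Otherwise it is nonsingular and connected of codimension $c(\alpha)$ in $M$, and $H^*(M_\alpha)=H^*(Z_r)$.

\begin{lem}\label{sigma}
There is a class $\sigma\in F^2H^2(M)$ which restricts to $\sigma_r$ on every nonempty $M_\alpha$, and to zero on every nonsingular fiber of $h$.
\end{lem}

\begin{proof}
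The form $\Omega=d\log x\wedge d\log y$ on $\CC$ has at most logarithmic poles along the sections in \eqref{div}, which are pairwise disjoint or equal. Its residue along each of them is $d\log$ of an invertible function on $B$, hence zero. So $\Omega$ is regular on $\CC$. Being logarithmic at infinity, it defines a class in $F^2H^2(\CC)$.

Summing over the points of a cycle gives a class on $\Sym^g\CC$, which we pull back to $\tilde\sigma\in F^2H^2(\CC^{[g]})$. The space $\CC^{[g]}$ parameterizes sheaves $F\in M$ with a nonzero section up to scalar, and the associated cycle is that of the cokernel of the section \cite[Appendix B]{PT}. The map $\mathrm{aj}:\CC^{[g]}\to M$ is projective and birational. Set $\sigma:=\mathrm{aj}_*\tilde\sigma$. The difference $\tilde\sigma-\mathrm{aj}^*\sigma$ is a combination of exceptional divisors and lies in $F^2$, so it vanishes.

Over $M_\alpha$, take the section of $E_1$ which vanishes only at $\infty$. By \eqref{coker} its cycle is the sum of $Z^\circ$ and a fixed combination of sections of $\CC\to B$. The sections contribute nothing, as $H^2(B)=0$. The cycle $Z^\circ$ lies in the open set where $x$ and $f$ are invertible, and there $\Omega=d\log x\wedge d\log f$. So $\sigma|_{M_\alpha}=\sigma_r$ by Proposition \ref{eval}. The last assertion holds because $\Omega$ vanishes on a nonsingular curve $C_P$, and the cohomology of the Jacobian injects into that of $\Sym^gC_P$.
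\end{proof}

\section{Parabolic bundles and tautological classes}

We now construct a stack $\CN$ with cohomology $H^*(K)[\theta]$ and a morphism $M\to\CN$. Proposition \ref{compare} compares the two spaces stratum by stratum.

\subsection{The stack $\CN$}

Fix an integer $\nu>g$. Let $\CP$ be the smooth stack of the following data:
\begin{enumerate}
\item[(i)] a bundle $E$ of rank $2$ and degree $-1$ on $\BP^1$, with a trivialization of $\det R\Gamma(E)$;
\item[(ii)] for each $i\in I$ which is not a split end, a quotient line of $E|_i$;
\item[(iii)] for each split end $e$, an ordered decomposition of $E|_{\nu e}$ into two line bundles on the thickened point $\nu e$.
\end{enumerate}
For every $i\in I$ we get an exact sequence
\[
0\to\CF_{p_i'}\to E|_i\to\CF_{p_i}\to 0
\]
with line bundles $\CF_{p_i},\CF_{p_i'}$ on $\CP$. Here $p_i$ and $p_i'$ are treated as distinct symbols. For a formal sum $\Gamma=\sum n_pp$ we write $\CF(\Gamma):=\bigotimes\CF_p^{n_p}$. The bundle $\det E$ is the exterior product of $\CO(-1)$ and a line bundle on $\CP$. So the line bundles $\CF(p_i+p_i')=\det E|_i$ are all isomorphic, and we fix isomorphisms between them.

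Let $\Gamma_x$ and $\Gamma_y$ be the formal sums on the right-hand sides of \eqref{div}. We have just trivialized $\CF(\Gamma_x)$. Define $\CN\to\CP$ to be the torus bundle which parameterizes
\begin{enumerate}
\item[(iv)] an isomorphism $\CF_{p_e}\simeq\CF_{p_e'}$ for each ramified end $e$;
\item[(v)] a trivialization of $\CF(\Gamma_y)$.
\end{enumerate}
These stacks are exhausted by quotients of smooth varieties by linear algebraic groups, so their cohomology carries mixed Hodge structures \cite{De}. Set
\[
\theta:=c_1(E|_\infty),\qquad z_i:=c_1(\CF_{p_i})-c_1(\CF_{p_i'}).
\]
We give $K[\theta,\sigma]$ a second grading, the \emph{order}, in which all the generators $z_i,\epsilon,\epsilon_e,\theta,\sigma$ have order one. The differential preserves the order.

\begin{lem}\label{HN}
There is a ring isomorphism $H^*(\CN)\simeq H^*(K)[\theta]$, under which the part of order $j$ has Hodge type $(j,j)$.
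\end{lem}

\begin{proof}
By \cite{AB}, the cohomology of the stack of bundles of rank $2$ and degree $-1$ on $\BP^1$ is freely generated by $c_1(E|_\infty)$, $c_2(E|_\infty)$, and the K\"unneth component of $c_2(E)$ of degree $2$. By Grothendieck--Riemann--Roch, we may replace the last generator by $c_1(\det R\Gamma(E))$. So the stack of data (i) has cohomology $\BC[\theta,c_2]$. Up to affine bundles, $\CP$ is the fiber product of the bundles $\BP(E|_i)$ over this stack. The resulting relations are $z_i^2=\theta^2-4c_2$, and hence $H^*(\CP)=R[\theta]$.

The Chern classes of the torus bundle $\CN\to\CP$ are the $z_e$ and $\ell/2$. So the second page of its Leray spectral sequence is the complex $K[\theta]$, and $E_2^{a,b}$ is of Tate type with weight $a+2b$. The later differentials vanish because of weights. For mixed Hodge structures of Hodge--Tate type, the subspaces $F^j\cap W_{2j}$ split the weight filtration multiplicatively. This identifies the ring $H^*(\CN)$ with the third page.
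\end{proof}

Since $\chi(F)=1$, we may normalize the universal sheaf $F$ on $M$ so that $\det R\Gamma(F)$ is trivial. The quotients $F|_{p_i}$ give the data (ii), and the decompositions $E|_{\nu e}=F|_{\nu p_e}\oplus F|_{\nu p_e'}$ give (iii). Then
\begin{equation}\label{Fp}
\CF_{p_i}=F|_{p_i},\qquad \CF_{p_i'}=F(-p_i)|_{p_i'}\simeq F|_{p_i'},
\end{equation}
where the last isomorphism comes from trivializing a line bundle on $B$. This gives (iv). For (v) we use the following form of Weil reciprocity.

\begin{lem}\label{weil}
Let $\varphi$ be a rational function on $\CC$ whose divisor $\Gamma=\sum n_pp$ is a combination of the sections $p_i,p_i'$. For every flat family $F$ of torsion-free sheaves of rank one on the curves $C_P$, there is a trivialization
\[
\tau_\varphi(F):\bigotimes(F|_p)^{n_p}\xrightarrow{\ \sim\ }\CO
\]
compatible with base change. If $0\to F_0\to F\to\CQ\to 0$ is exact, with $\CQ$ flat and finite over the base and supported away from $\Gamma$, then
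\[
\tau_\varphi(F)=\pm\det(\varphi\,|\,\CQ)\cdot\tau_\varphi(F_0).
\]
\end{lem}

\begin{proof}
The sheaf $F$ is invertible near the sections. Adding or removing one section at a time identifies $\det R\Gamma(F(\Gamma))\otimes\det R\Gamma(F)^{-1}$ with $\bigotimes(F|_p)^{n_p}$, up to a line bundle on $B$ which we trivialize once and for all. The isomorphism $\varphi:F(\Gamma)\to F$ then defines $\tau_\varphi(F)$. The formula expresses the multiplicativity of the determinant of cohomology in exact sequences.
\end{proof}

Taking $\tau_y(F)$ for (v), we obtain a morphism $\Phi:M\to\CN$.

\subsection{Comparison of strata}\label{sec2.2}

A point of $\CN$ determines a pair $\alpha=(k,\mu)$ as follows. The maximal subbundle is $E_1\simeq\CO(k)$. Over a split end, $\mu(p_e)$ and $\mu(p_e')$ are the vanishing orders, at most $\nu$, of the two projections of $E_1|_{\nu e}$. For the other $i\in I$, we set $\mu(p_i)=1$ exactly when $E_1|_i=\CF_{p_i'}$.

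This defines smooth strata $\CN_\alpha$. Since $h^1(\mathrm{End}\,E)=2k$, the codimension of $\CN_\alpha$ is $c(\alpha)$. By \eqref{coker} we have $\Phi^{-1}(\CN_\alpha)=M_\alpha$ as sets.

\begin{lem}\label{open}
The union $\CN_{\leq c}$ of the strata with $c(\alpha)\leq c$ is open.
\end{lem}

\begin{proof}
Suppose that a family in $\CN_{(k,\mu)}$ specializes to a point of another stratum $\CN_{(k',\mu')}$. The limit of $\CO(k)\to E$ factors through $\CO(k')$, with a divisor of zeros of degree $k'-k$. Over each $i\in I$ at most one entry of $\mu$ is nonzero. It exceeds the corresponding entry of $\mu'$ by at most the multiplicity of this divisor at $i$. Hence $|\mu|\leq|\mu'|+k'-k$, and $\mu\leq\mu'$ if $k'=k$. In both cases $c(k',\mu')>c(k,\mu)$.
\end{proof}

\begin{prop}\label{compare}
Assume $c(\alpha)\leq g$. There is a morphism
\[
(\lambda_1,\lambda_2):\CN_\alpha\to(\BC^*)^2
\]
which induces an isomorphism on cohomology. The pullbacks of $\lambda_1$ and $\lambda_2$ to $M_\alpha$ are constant multiples of $\Nm(x)$ and $\Nm(v)$.
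\end{prop}

\begin{proof}
With $S$ and $f$ as in Section \ref{sec1.2}, the divisor of $f$ is the formal sum
\[
\Gamma_f:=\Gamma_y-\sum_{a\in S}(p_a+p_a'-p_\infty-p_\infty').
\]
Over $a\in A$ it involves only $p_a$ if $a\notin S$, and only $p_a'$ if $a\in S$. The line bundles $\CF(\Gamma_x)$ and $\CF(\Gamma_f)\simeq\CF(\Gamma_y)$ are trivialized on all of $\CN$.

Fix $E=\CO(k)\oplus\CO(-k-1)$. Near each $i\in I$ fix a local coordinate $t$ and generators $s,s'$ of the two summands. Then $\CN_\alpha=[Y/G]$, where $Y$ is the variety of data (ii)--(v) of type $\mu$ and $G=\mathrm{Aut}(E)/\BC^*$.

For each symbol $p$ which lies over an end or appears in $\Gamma_f$, the section $s$ gives a generator $s_p$ of $\CF_p$ on $Y$. Over a split end, $s_p$ is the leading coefficient of the projection of $s$. Over the other points $i\in I$, the section $s$ generates $\CF_{p_i}$ if $\mu(p_i)=0$ and $\CF_{p_i'}$ if $\mu(p_i)=1$. Over a ramified end we use (iv) to transport this generator to the other line. Let $\lambda_1$ and $\lambda_2$ be the values of the trivializations of $\CF(\Gamma_x)$ and $\CF(\Gamma_f)$ on the corresponding products $\bigotimes s_p^{n_p}$. These functions are $G$-invariant, since automorphisms of $E$ act on $E_1$ by scalars and both divisors have degree zero.

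For an end $e$, write $s_{p_e}\otimes s_{p_e'}=\omega_e\cdot s\wedge s'$ in $\det E|_e$. We claim that the data at $e$ form the product of an affine space and a copy of $\BC^*$ with coordinate $\omega_e$. At a ramified end, the quotient line varies in $\BA^1$ or is fixed, and $\omega_e$ has degree $\pm1$ in the isomorphism (iv). At a split end, write the two projections as row vectors over $\BC[t]/t^\nu$ in the basis $s,s'$.
\begin{enumerate}
\item[(a)] If both orders are zero, the rows are $(1,b)$ and $(1,b')$ with $b-b'$ invertible. Then $\omega_e=\pm(b(0)-b'(0))^{-1}$.
\item[(b)] Otherwise they are, up to order, $(b,1)$ and $(1,b')$. Here $b'$ is arbitrary, and $b$ vanishes to a prescribed order between $1$ and $\nu-1$. Then $\pm\omega_e$ is the leading coefficient of $b$.
\end{enumerate}
This proves the claim. At $a\in A$ the quotient line varies in $\BA^1$ or is fixed. So $Y$ is the product of an affine space and a torus with coordinates $\omega_0,\omega_\infty,\lambda_2$. The group $G$ is an extension of $\BC^*$ by a unipotent group. Its subgroup which rescales $s'$ acts on $\omega_0$ and $\omega_\infty$ with the same weight $\pm1$, and fixes $\lambda_2$. Since $\lambda_1$ is a constant multiple of $\omega_0/\omega_\infty$, the first assertion follows.

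On $M$, the trivializations of $\CF(\Gamma_x)$ and $\CF(\Gamma_f)$ agree with $\tau_x(F)$ and $\tau_f(F)$ up to constants, because $M$ has no other invertible functions. Over $M_\alpha$, the map $\pi^*E_1\to F$ extends to an exact sequence
\[
0\to F_0:=\pi^*E_1\Bigl(\sum\mu(p)p\Bigr)\to F\to\CQ\to 0 .
\]
By \eqref{coker} and Proposition \ref{eval}, the sheaf $\CQ$ is fiberwise $\CO_{Z^\circ}$. Locally on $M_\alpha$ we may identify $E_1$ with $\CO(k)$. Then $F_0$ is pulled back from $\CC$, and under \eqref{Fp} each $s_p$ is the pullback of a generator of $F_0|_p$ over $B$. Therefore $\tau_x(F_0)$ and $\tau_f(F_0)$ take constant values on the products of the $s_p$. Lemma \ref{weil} now shows that $\lambda_1$ and $\lambda_2$ restrict to constant multiples of $\det(x\,|\,\CQ)=\Nm(x)$ and $\det(f\,|\,\CQ)=\Nm(v)$.
\end{proof}

\subsection{The Koszul complex}

Let $H_c(K)\subset H^*(K)$ be the part of degree $c$ in the exterior variables.

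\begin{lem}\label{koszul}
For $j\leq g$, the parts of order $j$ of $H_0(K)$ and $H_1(K)$ have dimensions $e_j$ and $o_j$. The space $H_2(K)$ lies in orders at least $g+3$, and $H_c(K)=0$ for $c>2$.
\end{lem}

\begin{proof}
The ring $R$ is free over $\BC[z_0]$ and over $\BC[z_\infty]$, and its Hilbert series is $(1+t)^{N+1}/(1-t)$. So the Euler characteristic of $K$, graded by order, is $(1+t)^{N+1}(1-t)^\rho$. In view of \eqref{eo} it suffices to compute $H_c(K)$ for $c\geq 1$. Put
\[
R_A:=\BC[z_a:a\in A]/(z_a^2)=H^*((\BP^1)^N),\qquad X:=\sum_{a\in A}z_a .
\]

\emph{Case $\rho=2$.} Here $N=2g$. Dividing by $z_0$ and changing the exterior generators shows that $K$ is quasi-isomorphic to the tensor product of the Koszul complexes of $X$ on $R_A$ and of $z_\infty$ on $\BC[z_\infty]/(z_\infty^2)$. The homology of the second factor has basis $1,z_\infty\epsilon_\infty$. By hard Lefschetz, the first factor has $H_1$ only in orders at least $g+1$, and its $H_0$ has series $(1-t)(1+t)^N$ up to order $g$. The assertions follow.

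\emph{Case $\rho=1$.} Say $0$ is ramified. Then $K$ is quasi-isomorphic to the Koszul complex of $X+m_\infty z_\infty$ on $R/(z_0)=H^*((\BP^1)^{N+1})$. If $m_\infty>0$, this class is ample, and hard Lefschetz gives the formula for $o_j$. If $m_\infty=0$, then $N=2g+1$, and both $H_1(K)$ and $o_j$ vanish in orders $j\leq g$.

\emph{Case $\rho=0$.} Now $H_1(K)=\epsilon\cdot\ker(\ell:R\to R)$. For $0\leq 2s\leq N$, the primitive part of order $s$ of $R_A$ has a basis consisting of $\binom Ns-\binom N{s-1}$ products
\[
\beta=(z_{a_1}-z_{a_2})\cdots(z_{a_{2s-1}}-z_{a_{2s}})
\]
with distinct indices. Put $n=N-2s$. In $R$, the element $\beta$ is killed by each $z_{a_{2i-1}}+z_{a_{2i}}$, so $X$ acts on it as the sum of the other $n$ variables. Multiplication by $\beta$ therefore defines a map $R^{(n)}\to R$, where
\[
R^{(n)}:=\BC[z_0,z_\infty,X]\Big/\Bigl(z_\infty^2-z_0^2,\ \prod_{c\in\{-n,-n+2,\dots,n\}}(X-cz_0)\Bigr).
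\]
The sum of these maps over all $\beta$ is a map of graded free $\BC[z_0]$-modules. Modulo $z_0$ it is the Lefschetz decomposition, so it is an isomorphism.

Setting $z_0=1$ identifies the part of order $j$ of $R^{(n)}$ with the polynomial functions of degree at most $j$ on the grid $\{-n,-n+2,\dots,n\}\times\{\pm1\}$. The kernel of $\ell$ consists of the functions supported on the zeros of $X+m_0+m_\infty z_\infty$. Since $n\equiv m_0+m_\infty\pmod 2$, there are three possibilities.
\begin{enumerate}
\item[(a)] If $n<|m_0-m_\infty|$, there is no zero.
\item[(b)] If $|m_0-m_\infty|\leq n<m_0+m_\infty$, there is one zero. Its indicator function has degree $n+1$. So $\beta$ contributes one dimension to $H_1(K)$ in each order $j\geq s+n+2=N-s+2$.
\item[(c)] If $n\geq m_0+m_\infty$, there is one zero in each row. A nonzero function supported on these zeros has degree at least $n$. As $s+n=N-s\geq g+1$, such $\beta$ contribute in orders at most $g$ neither to $H_1(K)$ nor to $\mathsf{o}(t)$.
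\end{enumerate}
Summing over $\beta$ gives the formula for $\mathsf{o}(t)$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorems \ref{thm0.1} and \ref{thm0.2}}

For a graded mixed Hodge structure $V$ we set
\[
\mathsf{T}(V):=\bigoplus_{j=0}^g\bigl(W_{2g-2j}V\bigr)\cdot\sigma^j ,
\]
where $\sigma$ is a formal variable of degree $2$. This is an exact functor. Put $M_{\leq c}:=\Phi^{-1}(\CN_{\leq c})$. By Lemma \ref{open} we have a long exact sequence of mixed Hodge structures
\[
\cdots\to\bigoplus_{c(\alpha)=c}H^*_{\CN_\alpha}(\CN_{\leq c})\to H^*(\CN_{\leq c})\to H^*(\CN_{\leq c-1})\to\cdots .
\]
Apply $\mathsf{T}$ to it. The result maps to the corresponding sequence for $M_{\leq c}$, by pulling back along $\Phi$ and multiplying by powers of the class $\sigma$ of Lemma \ref{sigma}. We claim that
\begin{equation}\label{local}
\mathsf{T}\bigl(H^*_{\CN_\alpha}(\CN_{\leq c})\bigr)\to H^*_{M_\alpha}(M_{\leq c})
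\end{equation}
is an isomorphism whenever $c(\alpha)=c$.

The Thom isomorphism identifies $H^*_{\CN_\alpha}(\CN_{\leq c})$ with $H^{*-2c}(\CN_\alpha)(-c)$. If $c>g$, all its weights exceed $2g$, and $M_\alpha$ is empty. So both sides of \eqref{local} vanish.

Let $c\leq g$ and $r=g-c$. Since $M_\alpha$ is nonsingular and connected of codimension $c$, the Thom class of $\CN_\alpha$ pulls back to a positive multiple of the Thom class of $M_\alpha$. Up to this factor, \eqref{local} is the map
\[
\bigoplus_{j=0}^r\bigl(W_{2r-2j}H^*(\CN_\alpha)\bigr)\cdot\sigma^j\to H^*(Z_r).
\]
By Proposition \ref{compare} and Lemma \ref{sigma}, it sends a basis of the source to the monomials $\xi^a\eta^b\sigma_r^j$ with $a,b\in\{0,1\}$ and $a+b+j\leq r$. Lemma \ref{Zr} proves the claim.

By the five lemma and induction on $c$, the maps $\mathsf{T}(H^*(\CN_{\leq c}))\to H^*(M_{\leq c})$ are isomorphisms. In each degree $H^*(\CN_{\leq c})=H^*(\CN)$ for large $c$. Hence, by Lemma \ref{HN}, the ring homomorphism
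\[
H^*(K)[\theta,\sigma]\to H^*(M)
\]
restricts to a bijection on the part of order at most $g$.

An element of order $j$ in $H_c(K)[\theta,\sigma]$ has degree $2j-c$. So by Lemma \ref{koszul}, the part of order at most $g$ equals the part of degree at most $2g$. It follows that $H^k(M)=0$ for $k>2g$, and we obtain the ring isomorphism of Theorem \ref{thm0.1}.

The strata $M_\alpha$ have cohomology of Hodge--Tate type, and therefore so does $M$. The class $\sigma\in F^2H^2(M)$ then has type $(2,2)$. The other types are given by Lemma \ref{HN}. This proves Theorem \ref{thm0.1}, and Theorem \ref{thm0.2} follows from Lemma \ref{koszul}. \qed

\smallskip

For Corollary \ref{cor0.4}, note that $R=\BC[z_0,z_\infty]/(z_0^2-z_\infty^2)$. If $m_0\neq m_\infty$, then $\ell$ is a nonzerodivisor and $R/(\ell)\simeq\BC[z]/(z^2)$. If $m_0=m_\infty$, then $R/(\ell)\simeq\BC[z]$, and $H_1(K)$ is the free $\BC[z]$-module generated by $\psi=(z_0-z_\infty)\epsilon$.

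\subsection{Proof of Theorem \ref{thm0.3}}

By the decomposition theorem \cite{BBD} we may write $Rh_*\BC_M[g]\simeq\bigoplus_{i=0}^{2g}\mathcal{A}_i[-i]$ with semisimple perverse sheaves $\mathcal{A}_i$. The subspace $P_iH^*(M)$ is the contribution of $\mathcal{A}_0,\dots,\mathcal{A}_i$. It is a mixed Hodge substructure \cite{dCM}. Our curves are integral and planar, so by Lemma \ref{smooth} the following result applies.

\begin{thm}[\cite{MY,MiS}]\label{macdonald}
Every simple summand of $\mathcal{A}_i$ has support $B$, and
\[
H^k(\CC^{[n]})\simeq\bigoplus_{\substack{i,j\geq 0\\ i+j\leq n}}\Gr^P_iH^{k-2j}(M).
\]
\end{thm}

Write $H=H^*(M)$. Let $C_i\subset H$ be the span of the classes $\beta\theta^a\sigma^b$, where $\beta\in H^*(K)$ has order $j$ and $j+2a+b\leq i$. By Theorem \ref{thm0.1} and Lemma \ref{koszul}, the formula of Theorem \ref{thm0.3} holds with $C$ in place of $P$. Moreover $H$ is a direct sum of strings
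\begin{equation}\label{string}
\beta\sigma^b,\quad \beta\sigma^b\theta,\quad\dots,\quad \beta\sigma^b\theta^{g-j-b},
\end{equation}
whose $C$-degrees run from $j+b$ to $2g-j-b$. So $\Gr^CH\simeq H$ as a $\BC[\theta]$-module, and $\theta^m:\Gr^C_{g-m}\to\Gr^C_{g+m}$ is an isomorphism. We compare $P$ with $C$ in three steps.

\smallskip
\emph{Step 1: the even cohomology.} We argue as in \cite{dCHM,MS}. A class of degree $2$ maps $P_i$ to $P_{i+2}$, and induces a morphism $\mathcal{A}_i\to\mathcal{A}_{i+2}$. If the class vanishes on a general fiber, this morphism is zero by full support, and the class maps $P_i$ to $P_{i+1}$. This applies to $\sigma$ by Lemma \ref{sigma}, and to each $z_i=c_1(F|_{p_i})-c_1(F|_{p_i'})$. Since $1\in P_0$, we obtain $C_i\subset P_i$ on $H^{\mathrm{even}}$.

A relatively ample class has type $(1,1)$, so it is a combination of $\theta$ and the $z_i$. The $z_i$ induce the zero map $\Gr^P_i\to\Gr^P_{i+2}$. Relative hard Lefschetz therefore gives isomorphisms
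\begin{equation}\label{RHL}
\theta^m:\Gr^P_{g-m}H\xrightarrow{\ \sim\ }\Gr^P_{g+m}H .
\end{equation}
In particular $\sum_ii\dim\Gr_iH^{\mathrm{even}}=g\dim H^{\mathrm{even}}$ for both filtrations. Together with the inclusion, this forces $P=C$ on $H^{\mathrm{even}}$.

\smallskip
\emph{Step 2: Euler characteristics.} A finite subscheme of $C_P$ embeds in $\BP^1$ if and only if it contains no fiber of $\pi$. So every finite subscheme is uniquely the sum of the pullback of a divisor on $\BP^1$ and a subscheme which embeds in $\BP^1$. This gives
\[
\chi(\CC^{[n]})=\sum_{k\geq 0}(k+1)\,\chi(U_{n-2k}).
\]
Scaling $v$ is a free action of $\BC^*$ on $Z_r$ for $r>0$, so $\chi(Z_r)=0$. By Proposition \ref{eval}, for $n\leq g$ the number $\chi(U_n)$ therefore counts the types with $|\mu|=n$. Hence
\[
\sum_n\chi(\CC^{[n]})\,t^n\equiv\frac{1}{(1-t^2)^2}\cdot\frac{(1+t)^{N+2}}{(1-t)^{2-\rho}}\pmod{t^{g+1}}.
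\]
Theorem \ref{macdonald} and \eqref{eo} now yield, modulo $t^{g+1}$,
\[
\sum_i\chi(\Gr^P_iH)\,t^i\equiv\frac{(1+t)^N}{(1-t)^{2-\rho}}
=\frac{\mathsf{e}(t)-\mathsf{o}(t)}{(1-t)(1-t^2)}\equiv\sum_i\chi(\Gr^C_iH)\,t^i .
\]
With Step 1, this shows that $\dim\Gr^P_iH=\dim\Gr^C_iH$ for $i\leq g$. By symmetry the equality holds for all $i$.

\smallskip
\emph{Step 3: degrees and weights.} The space $H$ is bigraded by degree and Hodge type, and $P$ is compatible with this bigrading. By \eqref{RHL}, the total rank of $\theta^m$ on $\Gr^PH$ is determined by the numbers $\dim\Gr^P_iH$, and likewise for $C$. So by Step 2, the operator $\theta^m$ has the same total rank on $\Gr^PH$ as on $H$.

In each bidegree, its rank on $\Gr^PH$ is at most its rank on $H$. The ranks therefore agree in every bidegree, and $\Gr^PH\simeq H$ as bigraded $\BC[\theta]$-modules. Thus $\Gr^PH$ is a sum of homogeneous strings with the same lengths and bidegrees as the strings \eqref{string}. By \eqref{RHL}, a string of length $m+1$ occupies the perverse degrees $g-m,g-m+2,\dots,g+m$. These are the $C$-degrees of the corresponding string \eqref{string}, which completes the proof. \qed

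\subsection{Final remarks}

\subsubsection{Odd cohomology}

Theorem \ref{thm0.1} shows that the even cohomology of $M$ is generated in degree $2$. By Theorem \ref{thm0.2}, there is odd cohomology exactly in the following cases:
\begin{enumerate}
\item[(i)] $\rho=0$, $|m_0-m_\infty|\leq N$, and $\min\{m_0,m_\infty\}\geq 3$;
\item[(ii)] $\rho=1$, and $Q$ vanishes to order at least $4$ at the split end;
\item[(iii)] $\rho=2$ and $g\geq 2$.
\end{enumerate}
Setting $p=1$ and $t=-1$ in Theorem \ref{thm0.3} leaves only the differences $e_j-o_j$. So the $E$-polynomial depends only on $g$, $N$, and $\rho$, and it does not detect condition (i).

\subsubsection{Wider polygons}

Our results cover every Newton polygon of lattice width two. Through the $SL_2(\mathbb{Z})$ action of \cite{CW}, these include monopole walls of arbitrarily large rank. We do not treat polygons of larger width. The width enters in Proposition \ref{eval}, where every residual subscheme $Z^\circ$ imposes independent conditions on the $g$ interior coefficients. For wider polygons there are further special linear series, and the Betti numbers remain to be determined.

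\end{document}
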